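\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\mc}{\mathcal}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\fL}{{\mathsf L}}
\newcommand{\fR}{{\mathsf R}}
\newcommand{\fB}{{\mathsf B}}
\newcommand{\fT}{{\mathsf T}}
\newcommand{\head}{\operatorname{head}}
\newcommand{\tail}{\operatorname{tail}}

\begin{document}

\title[Arbitrary wheel sets]
{Symmetric polynomials vanishing on arbitrary wheels:
undecidability of the character}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A finite set $\cS$ of nonzero complex numbers determines the space of
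symmetric polynomials which vanish whenever some of the variables form a
cycle with successive ratios in $\cS$. We show that the problem of
describing the character and a basis of this space has no general
algorithmic solution. For sets of monomials in two generic parameters, no
algorithm decides whether the character is given by the simplest possible
formula, whether the lowest degree has the corresponding asymptotics, or
whether there is a basis labelled by admissible partitions. For sets of
roots of unity the first question is decidable, but it is coNEXP-complete.
\end{abstract}
\maketitle

\section{Introduction: arbitrary wheel sets}

A {\it wheel set} is a finite subset $\cS\subset\C^\times$ with
$1\notin\cS$. A {\it wheel} of length $l$ is a sequence $(x_1,\dots,x_l)$ of
distinct nonzero complex numbers such that
\[
x_2/x_1,\quad x_3/x_2,\quad\dots,\quad x_l/x_{l-1},\quad x_1/x_l\ \in\ \cS .
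\]
Let $F_{\cS,n}$ be the space of symmetric polynomials in $n$ variables which
vanish whenever their first $l$ arguments form a wheel, for any $l\le n$.
Allowing repetitions among the $x_i$ would give the same space, since a
closed path contains a closed path without repetitions. Put
$F_\cS=\bigoplus_nF_{\cS,n}$. If $g_{nm}$ is the dimension of the part of
degree $m$ in $F_{\cS,n}$, the character of $F_\cS$ is
\[
\chi(F_\cS)=\sum_{n,m}g_{nm}z^nv^m .
\]
Feigin, Jimbo, Miwa, Mukhin and Takeyama \cite{FJMMT} posed the problem of
computing this character and constructing an explicit basis of $F_\cS$.

Complete answers are known for special wheel sets. Let
$\cS=\{t,tq,\dots,tq^{r-1}\}$, where $q,t$ are generic subject to
$t^{k+1}q^{r-1}=1$. Then $F_\cS$ has a basis of Macdonald polynomials
$P_\la$ with $\la_i-\la_{i+k}\ge r$, see \cite{FJMM2}. The Jack limit was
treated in \cite{FJMM1} and a nonsymmetric version in \cite{Kas}. When $t$
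and $q$ are roots of unity of coprime orders $k+1$ and $r-1$, a basis is
built in \cite{FJMMT} from Hall--Littlewood polynomials. In these cases the
basis is labelled by partitions obeying a condition on any $k+1$ parts, and
the character follows by counting them. Other wheel conditions occur in the
theory of shuffle algebras, see \cite{FHHSY,N,NT}. As far as we know, the
problem for general $\cS$ has remained open.

We show that it has no algorithmic solution. One cannot even recognize the
simplest case. Let
\[
\cD=\cS\cap\cS^{-1},\qquad d=|\cD| .
\]
The wheels of length two are the pairs $(x,sx)$ with $s\in\cD$. If they
account for all the conditions, then $\chi(F_\cS)$ is equal to
\begin{equation}\label{elem}
\chi_d(z,v)=\sum_{n\ge0}\frac{v^{dn(n-1)/2}}{\prod_{i=1}^n(1-v^i)}\,z^n .
\end{equation}
We call the character {\it elementary} if $\chi(F_\cS)=\chi_d$. The case
$k=1$ of \cite{FJMMT} is an example.

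Let $\delta_n$ be the lowest degree of a nonzero element of $F_{\cS,n}$. We
prove that the limit
\[
\kappa(\cS)=\lim_{n\to\infty}2\delta_n/n^2
\]
exists for every wheel set. It equals $r/k$ in the case of \cite{FJMM2}. In
the language of the quantum Hall effect \cite{BH}, $1/\kappa$ is the filling
factor.

Our main result is the following. Let $\mc R$ be any recursively enumerable
set of nonnegative integers. There is a fixed finite set $\cS(q,t,u)$ of
Laurent monomials which behaves as follows at the resonance $u=t^w$, for
multiplicatively independent $q,t$.
\begin{itemize}
\item If $w\notin\mc R$, the character is elementary, $\kappa=d$, and
$F_\cS$ has a basis labelled by the partitions with
$\la_i-\la_{i+1}\ge d$.
\item If $w\in\mc R$, the character is not elementary, $\kappa>d$, and the
leading partitions of $F_\cS$ are not described by any condition on a
bounded number of parts.
\end{itemize}
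Hence the corresponding questions about the character, its asymptotics and
the basis are undecidable, already for wheel sets of bounded cardinality
consisting of numbers $2^a3^b$. Two independent parameters are necessary:
if the group generated by $\cS$ has rank at most one, we give an algorithm
which decides whether the character is elementary. For roots of unity, the
setting of \cite{FJMMT}, we show that this problem is coNEXP-complete. In
particular, it cannot be solved in polynomial time.

The proof uses wheels of length two to restrict the shape of longer wheels.
Commutativity allows the steps of a wheel to be rearranged, and we choose
$\cD$ so that every unwanted arrangement contains a wheel of length two. The
remaining wheels are then made to trace the computations of a Turing
machine. The description of computations by tilings is classical, see
\cite{vEB}. Its use for paths which must fit against their own earlier parts
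comes from the study of domino snakes \cite{Eb,EHM,Kar}. We give all the
constructions that we need. An undecidability theorem for Hilbert series of
noncommutative algebras was proved, by different means, by Anick \cite{An}.

Section 2 contains the facts valid for every wheel set. In Section 3 we pass
from Turing machines to wheel sets. Section 4 deals with groups of rank at
most one, and roots of unity are treated in Theorem \ref{roots thm}.
Section 5 contains the main result, Theorem \ref{main thm}, and its
consequences.

\section{Wheels and leading partitions}

In this section $\cS$ is an arbitrary wheel set, and we write
$F_n=F_{\cS,n}$.

If $(x_1,\dots,x_l)$ is a wheel, then so is $(cx_1,\dots,cx_l)$ for
$c\ne0$. Hence $F_n$ is graded. The sequence $(x_l^{-1},\dots,x_1^{-1})$ is
also a wheel, which we call the {\it mirror image}. If we expand $f\in F_n$
in its last $n-m$ variables, all the coefficients belong to $F_m$.

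\subsection{Partitions}
Let $\pi_n$ be the set of sequences of integers
$\la_1\ge\dots\ge\la_n\ge0$, with the lexicographical order $\prec$. We have
$\la\prec\mu$ if and only if the largest integer which has different
multiplicities in $\la$ and $\mu$ occurs more often in $\mu$. Therefore
$\la\prec\mu$ implies $\la\cup\nu\prec\mu\cup\nu$, where $\cup$ is the union
of the parts.

The {\it leading partition} of a nonzero homogeneous symmetric polynomial
$f$ is the largest $\la$ such that $x^\la$ occurs in $f$. The compatibility
of $\prec$ with unions gives the following.

\begin{lem}\label{coef lem}
Let $f$ have the leading partition $\mu\cup\nu$, where $\mu\in\pi_m$ and
$\nu\in\pi_{n-m}$. Then the coefficient of
$x_{m+1}^{\nu_1}\cdots x_n^{\nu_{n-m}}$ in $f$ has the leading partition
$\mu$. \qed
\end{lem}

The next lemma is a dual form of the argument of \cite[Lemma 3.4]{FJMMT}.

\begin{lem}\label{deg lem}
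Let $g\ne0$ be a homogeneous symmetric polynomial in $n\ge l$ variables which
vanishes when its first $l$ arguments form a given wheel. Then
\[
\deg g\ \ge\ \sum_{j=0}^{n-1}\Bigl\lfloor\frac{j}{l-1}\Bigr\rfloor .
\]
\end{lem}
\begin{proof}
It is enough to show that the leading partition of $g$ does not have $l$
equal parts. Suppose it has $l$ parts equal to $i$. By Lemma \ref{coef lem},
some coefficient of $g$ is a homogeneous symmetric polynomial in
$x_1,\dots,x_l$ with the leading partition $(i,\dots,i)$. Such a polynomial
is a nonzero multiple of $(x_1\cdots x_l)^i$, and it does not vanish on the
wheel.
\end{proof}

\subsection{The lowest degree}
For a finite set $\mc U\subset\C^\times$ with $\mc U=\mc U^{-1}$ and
$1\notin\mc U$, put
\[
\Delta_{\mc U,n}=\prod_{1\le i<j\le n}\ \prod_{s\in\mc U}(x_i-sx_j).
\]
This polynomial is symmetric, because $\prod_{s\in\mc U}(-s)=1$. For
$\mc U=\cS\cup\cS^{-1}$ it belongs to $F_n$. Let $N_n$ be the least degree
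in $x_1$ of a nonzero element of $F_n$. We obtain $N_n\le2|\cS|(n-1)$.

\begin{prop}\label{limit prop}
The limit $\kappa(\cS)=\lim 2\delta_n/n^2$ exists, and it is equal to
$\sup_nN_n/n$.
\end{prop}
\begin{proof}
We first show that $N_{n+m}\ge N_n+N_m$. Take a nonzero
$f(x_1,\dots,x_n,y_1,\dots,y_m)$ in $F_{n+m}$ of degree $N=N_{n+m}$ in each
variable. Let $f'$ be its component of highest total degree in the
variables $x$. It satisfies the wheel condition in the $x$ and in the $y$
separately. In any monomial of $f'$, every exponent of the $x$ is at least
as large as every exponent of the $y$. Otherwise a transposition would give
a monomial of $f$ of higher degree in the $x$.

Let $c$ be the degree of $f'$ in $y_1$, and let $x^\al y^\beta$ be a
monomial of $f'$ with $\beta_1=c$. The coefficient of $x^\al$ in $f'$ is a
nonzero element of $F_m$, so $N_m\le c$. The coefficient of $y^\beta$ is a
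nonzero element of $F_n$ divisible by $(x_1\cdots x_n)^c$. The quotient is
again in $F_n$, so $N_n\le N-c$. This proves the inequality. By Fekete's
lemma, $N_n/n$ tends to $\sup N_n/n<\infty$.

It remains to prove
\[
N_1+\dots+N_n\ \le\ \delta_n\ \le\ nN_n/2 .
\]
If $\la$ is the leading partition of an element of $F_n$, then
$\la_i\ge N_{n-i+1}$ by Lemma \ref{coef lem}. This gives the lower bound.
Now let $f\in F_n$ be homogeneous, of degree $N_n$ in each variable. Since
mirror images are wheels, the polynomial
$(x_1\cdots x_n)^{N_n}f(x_1^{-1},\dots,x_n^{-1})$ also belongs to $F_n$. The
degrees of the two polynomials add up to $nN_n$. This gives the upper bound.
\end{proof}

\subsection{Reduced wheels}
We call a wheel {\it reduced} if no ratio $x_i/x_j$ belongs to
$\cD=\cS\cap\cS^{-1}$.

\begin{prop}\label{criterion}
The coefficients of $z^n$ in $\chi(F_\cS)$ and in $\chi_d$ coincide if and
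only if there is no reduced wheel of length at most $n$.

If there are no reduced wheels, then $F_n$ is the principal ideal generated
by $\Delta_{\cD,n}$ in the ring of symmetric polynomials, and
$\kappa(\cS)=d$. If there is a reduced wheel of length $l$, then
\[
\kappa(\cS)\ \ge\ d+\frac1{l-1}.
\]
\end{prop}
\begin{proof}
A symmetric polynomial vanishes on the wheels of length two if and only if
it has the form $\Delta_{\cD,n}\,g$ with $g$ symmetric. The polynomial
$\Delta_{\cD,n}$ vanishes on every wheel which is not reduced. If we
substitute a reduced wheel for its first arguments, we get a nonzero
polynomial in the remaining variables. Therefore
\[
F_n=\Delta_{\cD,n}\,G_n,
\]
where $G_n$ consists of the symmetric polynomials vanishing on all reduced
wheels. The ideal $G_n$ is the whole ring if and only if there is no reduced
wheel of length at most $n$. Since $\deg\Delta_{\cD,n}=dn(n-1)/2$, this
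proves all the statements except the last one. The last one follows from
Lemma \ref{deg lem} applied to $G_n$.
\end{proof}

\subsection{Admissibility rules}
Let $\mc L_n\subset\pi_n$ be the set of leading partitions of elements of
$F_n$. Choosing one element with each leading partition, we obtain a basis
of $F_n$. We say that $F_\cS$ has an {\it admissibility rule of range $K$}
if the following holds for all $n\ge K$: a partition $\la\in\pi_n$ belongs
to $\mc L_n$ if and only if any $K$ of its parts form a partition in
$\mc L_K$.

The bases of \cite{FJMM2} and \cite{FJMMT} give rules of range $k+1$. In the
first case the rule is $\la_i-\la_{i+k}\ge r$. In the second case, among any
$k$ consecutive differences $\la_i-\la_{i+1}$ one must be at least $r-1$. If
there are no reduced wheels, Proposition \ref{criterion} gives the rule
$\la_i-\la_{i+1}\ge d$, of range $2$.

We call a wheel {\it primitive} if no proper subset of its points can be
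arranged into a wheel.

\begin{lem}\label{rule lem}
If $F_\cS$ has an admissibility rule of range $K$, then every primitive
wheel has length at most $K$.
\end{lem}
\begin{proof}
Let $F_n'\supset F_n$ be defined by the wheels of length at most $K$. Then
$F'_K=F_K$. Let $n\ge K$, and let $\la$ be the leading partition of an
element of $F_n'$. By Lemma \ref{coef lem}, any $K$ parts of $\la$ form a
partition in $\mc L_K$. Hence $\la\in\mc L_n$. So $F'_n$ and $F_n$ have the
same leading partitions, and $F'_n=F_n$.

Suppose there is a primitive wheel of length $l>K$. Viewed as a point of
$\C^l$, it lies outside the finite union of subspaces on which the elements
of $F'_l$ are required to vanish. This union is stable under permutations.
Hence some element of $F'_l$ is nonzero at the wheel, and $F'_l\ne F_l$.
This is a contradiction.
\end{proof}

\section{Walks in the plane}

\subsection{Walkers}
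A {\it walker} consists of a finite set $\mc A$ of {\it states} and two
finite subsets $\mc E,\mc P\subset\mc A\times\mc A\times\Z^2$, whose
elements are called {\it moves} and {\it prohibitions}. A {\it walk} is a
sequence $(a_i,p_i)\in\mc A\times\Z^2$, $i\in\Z$, such that
\[
(a_i,a_{i+1},p_{i+1}-p_i)\in\mc E,\qquad
(a_i,a_j,p_j-p_i)\notin\mc P\qquad\text{for all } i,j .
\]
A periodic walk is called a {\it loop}. A loop is {\it simple} if the pairs
$(a_i,p_i)$ in one period are distinct.

\subsection{The wheel set of a walker}\label{set sec}
We attach to a walker a directed graph $\Gamma$. It has two vertices $a,a'$
for each state $a$, and one vertex $e$ for each move. Each arrow carries a
{\it displacement} in $\Z^2$. The arrows are $a\to a'$, with displacement
$0$, and, for each move $e=(a,b,\eta)$,
\[
a'\to e\ \text{ with displacement } 0,\qquad
e\to b\ \text{ with displacement }\eta .
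\]
The graph has no directed cycles of length one or two.

Let $V$ be the number of vertices and put $M=10^V$. Assign to the vertices
$\al$ the numbers $c_\al=1,10,\dots,10^{V-1}$ in some order. If
$|n_\al|\le4$ for all $\al$, then
\begin{equation}\label{digits}
\sum_\al n_\al c_\al\equiv0\pmod M\quad\Longrightarrow\quad
n_\al=0\ \text{ for all }\al .
\end{equation}
For $p=(x,y)\in\Z^2$ define the monomial
\[
[\al,p]=t^{Mx+c_\al}q^{y}.
\]
For an arrow $f:\al\to\beta$ with displacement $\eta$, put
$s_f=[\beta,\eta]/[\al,0]$.

Let $\cD_0$ consist of the following monomials and their inverses:
\begin{enumerate}
\item[(D1)] $s_fs_g$, where $\head f\ne\tail g$ and $\head g\ne\tail f$;
\item[(D2)] $s_fs_gs_h$, where $\head f=\tail g=\head h$ or
$\tail f=\head g=\tail h$;
\item[(D3)] $[b',\eta]/[a,0]$, where $(a,b,\eta)\in\mc P$.
\end{enumerate}
The arrows $f,g,h$ need not be distinct. We define
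\[
\cS(q,t)=\{s_f\mid f\text{ is an arrow of }\Gamma\}\cup\cD_0 .
\]

\begin{prop}\label{sound}
Let $q,t\in\C^\times$ be any numbers such that $1\notin\cS(q,t)$. If
$\cS(q,t)$ has a reduced wheel, then the walker has a walk. If in addition
$q,t$ are multiplicatively independent, then the walker has a loop.
\end{prop}
\begin{proof}
Extend the wheel to a sequence $(x_i)_{i\in\Z}$ of period $l$. Since
$\cD_0\subset\cD$ and $1\notin\cD$, no ratio $x_j/x_i$ belongs to $\cD_0$.
In particular $x_{i+1}/x_i=s_{f_i}$ for some arrows $f_i$, which we choose
with period $l$.

Apply (D1) to $x_{i+2}/x_i$. For each $i$ we find that either
$\head f_i=\tail f_{i+1}$ or $\tail f_i=\head f_{i+1}$. Apply (D2) to
$x_{i+3}/x_i$. It shows that one alternative at $i$ cannot be followed by
the other at $i+1$. So the same alternative holds for all $i$. The mirror
image of our wheel is reduced, and it has the same steps in the opposite
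order. Hence we may assume that $\head f_i=\tail f_{i+1}$ for all $i$.

Put $\al_i=\tail f_i$. Define $p_i\in\Z^2$ by requiring that $p_0=0$ and that
$p_{i+1}-p_i$ be the displacement of $f_i$. Then
\[
x_j/x_i=[\al_j,p_j]/[\al_i,p_i] .
\]
Every third $\al_i$ is a state, and the corresponding pairs $(\al_i,p_i)$
follow the moves of the walker. Suppose $(a,p)$ and $(b,p+\eta)$ both occur,
where $(a,b,\eta)\in\mc P$. Then $(b',p+\eta)$ also occurs, and we get a
ratio of type (D3). This is impossible, so we have a walk.

If $q,t$ are multiplicatively independent, then $x_l=x_0$ and $\al_l=\al_0$
imply $p_l=p_0$. So the walk is periodic.
\end{proof}

Let $C$ be a bound for the absolute values of the coordinates of the vectors
$\eta$ in all moves and prohibitions. We call a pair $(q,t)$
{\it $C$-generic} if
\[
t^iq^j\ne1\qquad\text{for }(i,j)\ne(0,0),\quad |i|,|j|\le6M(C+1).
\]
Multiplicatively independent pairs are $C$-generic. So are primitive roots
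of unity of coprime orders greater than $6M(C+1)$.

\begin{prop}\label{complete}
Let $(q,t)$ be $C$-generic. Then $1\notin\cS(q,t)$. Suppose the walker has a
simple loop of period $l$ such that the coordinates of all $p_i-p_j$ are at
most $C$ in absolute value. Then $\cS(q,t)$ has a wheel of length $3l$ which
is reduced and primitive.
\end{prop}
\begin{proof}
The elements of $\cS(q,t)$, and the ratios of the points constructed below,
are monomials with exponents at most $3M(C+1)$ in absolute value. An
equality between two such monomials, or between one of them and the inverse
of another, holds only if it holds for indeterminate $q,t$. So we may treat
$q,t$ as indeterminates.

Call the exponent of $t$ modulo $M$ the {\it colour} of a monomial. The
colours of $s_f$ and of the elements (D3) have the form $c_\beta-c_\al$ with
$\al\ne\beta$. By \eqref{digits}, such a colour is nonzero and determines
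the pair $(\al,\beta)$. The colours of the elements (D1), (D2) have the form
\[
c_{\al_1}+c_{\al_2}-c_{\beta_1}-c_{\beta_2},\qquad
\{\al_1,\al_2\}\cap\{\beta_1,\beta_2\}=\emptyset .
\]
The two sets are disjoint because of the conditions in (D1), (D2) and the
absence of cycles of length one and two in $\Gamma$. By \eqref{digits}, such
a colour differs from every $c_\beta-c_\al$, including $0$. Hence
$1\notin\cS(q,t)$. Also $s_fs_g\ne1$ for all $f,g$, since $\Gamma$ has no
cycles of length two. Therefore $\cD=\cD_0$.

Let $e_i$ be the move from $(a_i,p_i)$ to $(a_{i+1},p_{i+1})$ in the given
loop. The points
\[
[a_i,p_i],\quad[a_i',p_i],\quad[e_i,p_i]\qquad(i=1,\dots,l)
\]
are distinct, and in this order they form a wheel. The ratio of two of them
has a colour $c_\beta-c_\al$, so it is not of type (D1) or (D2), nor the
inverse of such an element. Suppose $[\beta,\tilde p]/[\al,p]$ equals
$[b',\eta]/[a,0]$. Then $\al=a$, $\beta=b'$ and $\tilde p-p=\eta$. Since the
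loop respects the prohibitions, $(a,b,\eta)\notin\mc P$. Thus the wheel is
reduced.

It follows that a ratio $[\beta,\tilde p]/[\al,p]$ of two points of the
wheel belongs to $\cS(q,t)$ only if it is some $s_f$. In that case $f$ goes
from $\al$ to $\beta$ and has displacement $\tilde p-p$. The loop is simple,
so it makes only one move from each pair $(a_i,p_i)$. Hence the only point
of the wheel which can follow a given point is its successor in the wheel.
So the wheel is primitive.
\end{proof}

\subsection{Rectangles}\label{rect sec}
A {\it tile system} is a finite set $\mc T$ with two binary relations
$\mc H$ and $\mc V$. Each tile carries a subset of the four {\it flags}
$\fL,\fR,\fB,\fT$ (left, right, bottom, top), and some tiles are
{\it marked}. A tile with the flags $\fL$ and $\fB$ is called a
{\it corner}. We require the following.
\begin{enumerate}
\item[(T1)] If $(a,b)\in\mc H$, then $a$ does not have $\fR$, $b$ does not
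have $\fL$, and $a,b$ agree in the flags $\fB,\fT$.
\item[(T2)] If $(a,b)\in\mc V$, then $a$ does not have $\fT$, $b$ does not
have $\fB$, and $a,b$ agree in the flags $\fL,\fR$.
\item[(T3)] Corners are marked. If $(a,b)\in\mc H$ and $b$ is marked, then
$a$ is marked.
\end{enumerate}
A {\it rectangle} of size $(m,h)$ is a map
$\tau:\{0,\dots,m\}\times\{0,\dots,h\}\to\mc T$ such that
\[
(\tau(x,y),\tau(x+1,y))\in\mc H,\qquad(\tau(x,y),\tau(x,y+1))\in\mc V
\]
whenever these pairs are defined, and the tiles along each of the four sides
have the flag of that side. By (T1) and (T2), the flags occur nowhere else.
By (T3), the marked tiles of the bottom row are $\tau(0,0),\dots,\tau(w,0)$
for some $w=w(\tau)$. We call $w(\tau)$ the {\it input} of the rectangle.

For $w\ge0$ we define a walker $\mc W(\mc T,w)$. It writes a rectangle row by
row, descends along the right side, finds the last marked tile of the bottom
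row, and jumps $w$ units to the left.

Its states are the tiles and six further states $\sigma_j,\bar\sigma_j$,
$j=1,2,3$. The pair $\sigma_j,\bar\sigma_j$ is called the $j$-th {\it scan}.
Each scan has a direction and a set of target tiles:
\[
\begin{array}{c|c|l}
j&\eta_j&\text{targets}\\ \hline
1&(-1,0)&\text{tiles with the flag }\fL\\
2&(0,-1)&\text{tiles with the flag }\fB\\
3&(-1,0)&\text{marked tiles}
\end{array}
\]
We say that a state $a$ {\it starts} the $j$-th scan to mean that
$(a,\sigma_j,0)$ and $(a,\bar\sigma_j,0)$ are moves. The moves are as
follows.
\begin{enumerate}
\item[(M1)] $(a,b,(1,0))$ for $(a,b)\in\mc H$.
\item[(M2)] $(\sigma_j,\sigma_j,\eta_j)$ and
$(\sigma_j,\bar\sigma_j,\eta_j)$.
\item[(M3)] A tile with $\fR$ and without $\fT$ starts the first scan. There
is a move $(\bar\sigma_1,b,(0,1))$ for each tile $b$ with $\fL$ and without
$\fB$.
\item[(M4)] A tile with $\fR$ and $\fT$ starts the second scan, and
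$\bar\sigma_2$ starts the third scan. There is a move
$(\bar\sigma_3,b,(-w,0))$ for each corner $b$.
\end{enumerate}
The prohibitions are as follows.
\begin{enumerate}
\item[(P1)] $(a,b,(0,1))$ for tiles $a,b$ with $(a,b)\notin\mc V$.
\item[(P2)] $(\sigma_j,a,0)$ if $a$ is a target of the $j$-th scan, and
$(\bar\sigma_j,a,0)$ if $a$ is any other tile.
\item[(P3)] $(a,b,(w+1,0))$ if $a$ is a corner and $b$ is marked.
\end{enumerate}
By (P2), a scan which runs over cells where the walk has placed tiles is in
the state $\sigma_j$ until it meets a target. At the first target it is in
the state $\bar\sigma_j$.

\begin{lem}\label{walk lem}
The walker $\mc W(\mc T,w)$ has the following properties.
\begin{enumerate}
\item A rectangle of size $(m,h)$ with input $w$ gives a simple loop of
period greater than $m$, contained in $[0,m]\times[0,h]$.
\item Suppose a walk is at a corner at the time $i$, and is next at a corner
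at the time $j$. Then there is a rectangle $\tau$ with $w(\tau)\le w$ such
that $p_j-p_i=(w(\tau)-w,0)$.
\item A walk either meets corners at arbitrarily late times, or visits every
lattice point of a horizontal or vertical ray.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Write the rows from left to right, beginning with the bottom one. After
each row except the top one, return by the first scan and step up. After the
top row, go to $(m,0)$ by the second scan and to $(w,0)$ by the third scan.
The last move of (M4) returns to the corner at $(0,0)$. Each cell receives
one tile, and each state occurs at most once in each cell. The prohibitions
(P1)--(P3) are respected because $\tau$ is a rectangle with input $w$.

(2) Let $p_i=(0,0)$. A tile without $\fR$ admits only the moves (M1), and a
tile with $\fR$ admits none of them. A corner is reached only from
$\bar\sigma_3$. Therefore the walk writes a row which ends at some point
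$(m,0)$ with a tile having $\fR$.

If this tile does not have $\fT$, the first scan begins. By (T1), the only
tile of the row with $\fL$ is at $(0,0)$. So the scan ends there, and a new
row starts at $(0,1)$. By (P1), each of its tiles at $(x,1)$, $x\le m$, is
$\mc V$-related to the tile below. By (T2), it has $\fR$ exactly when $x=m$.
Hence the new row also ends at $x=m$.

We continue in this way. Since the walk reaches a corner again, some row ends
with a tile having $\fT$. By (T1), all the tiles of the first row have $\fB$
and all the tiles of this last row have $\fT$. So the rows form a rectangle
$\tau$. The second scan ends at $(m,0)$, and the third scan ends at
$(w(\tau),0)$. The next corner is at $(w(\tau)-w,0)$. Finally, (P3) gives
$w(\tau)\le w$.

(3) Suppose there are no corners after some time. After that time
$\bar\sigma_3$ does not occur, and $\bar\sigma_2$ occurs at most once. If
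$\bar\sigma_1$ occurs only finitely often, the walk eventually stays among
the tiles or stays in one state $\sigma_j$. Then it moves along a ray by unit
steps.

If $\bar\sigma_1$ occurs infinitely often, the walk eventually alternates
between writing a row and performing the first scan. Each row begins with a
tile having $\fL$, the scan returns to this tile, and the next row begins
directly above it. These tiles fill a vertical ray.
\end{proof}

\subsection{Turing machines}
We use nondeterministic Turing machines with one tape, infinite to the right.
The head starts on the first cell in a state $\xi_0$ and moves at every step.
A machine accepts by entering a state $\xi_+\ne\xi_0$ on the first cell. The
tape alphabet contains $1$ and the blank symbol $\square$. The construction
in the next lemma is the standard one, cf.\ \cite{vEB}.

\begin{lem}\label{tm lem}
From a machine $\mathsf M$ one can construct in polynomial time a tile system
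with the following properties. If it has a rectangle with input $w$, then
$\mathsf M$ accepts the word $1^{w+1}$. If $\mathsf M$ accepts $1^{w+1}$ in
$T$ steps, then there is a rectangle with input $w$ and size $(m,T-1)$ for
every $m\ge\max(T,w)$.
\end{lem}
\begin{proof}
A tile is a square with labelled sides, together with a set of flags. The
upper and lower labels are tape symbols $s$ or pairs $(\xi,s)$, where $\xi$
is a state of the machine. The left and right labels are $0$ or pairs
$(\xi,\epsilon)$, where $\epsilon$ is a direction, left or right. There are
three kinds of squares.
\begin{itemize}
\item An idle square has the same tape symbol below and above, and $0$ on the
two other sides.
\item For each instruction $(\xi,s)\mapsto(\xi',s',\epsilon)$ there is an
action square. It has $(\xi,s)$ below, $s'$ above, $(\xi',\epsilon)$ on the
side $\epsilon$, and $0$ on the remaining side.
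\item An arrival square has $s$ below, $(\xi',s)$ above, $(\xi',\epsilon)$ on
the side opposite to $\epsilon$, and $0$ on the remaining side.
\end{itemize}
The flag $\fL$ is allowed only if the left label is $0$, and the flag $\fR$
only if the right label is $0$. A corner must have the lower label
$(\xi_0,1)$. Any other tile with $\fB$ must have the lower label $1$ or
$\square$. A tile with $\fL$ and $\fT$ must have an upper label $(\xi_+,s)$.
The marked tiles are the tiles with $\fB$ whose lower label is not $\square$.
The relations $\mc H$ and $\mc V$ consist of the pairs which have equal
labels on their common side and obey (T1)--(T3).

In a rectangle with input $w$, the lower labels of the bottom row spell the
initial configuration on $1^{w+1}$, followed by blanks. Suppose the lower
labels of a row spell a configuration with one head. Then the row contains
exactly one action square. Its neighbour in the direction of motion is an
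arrival square, and all the other squares are idle. So the upper labels spell
a next configuration. The upper labels of the top row spell an accepting
configuration. Conversely, an accepting computation of $T$ steps uses at
most $T+1$ cells, and it gives rectangles of the stated sizes.
\end{proof}

\section{The case of rank at most one}

\subsection{A decision procedure}
Let the wheel set be given as a finite subset of a group $\Z\times G$
embedded in $\C^\times$, where $G$ is finite. This covers all wheel sets
which generate a group of rank at most one.

\begin{prop}\label{rank one}
For such wheel sets there is an algorithm which decides whether the character
is elementary.
\end{prop}
\begin{proof}
By Proposition \ref{criterion}, we must decide whether a reduced wheel
exists. After rescaling, every wheel lies in $\Z\times G$. Call the first
coordinate the {\it height}. Let $\rho\ge1$ bound the absolute values of the
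heights of the elements of $\cS$, and put $g=\rho|G|$. Suppose reduced wheels
exist. Choose one whose heights range from $0$ to $h$, with $h$ as small as
possible. It is enough to prove that $h<2^{g+g^2}+\rho$.

Let $P$ be the set of points of this wheel. Draw an arrow from $x$ to $y$ if
$y/x\in\cS$. Write $P_{<j}$ and $P_{\ge j}$ for the parts of $P$ of the
indicated heights. For $0\le j\le h-\rho$, consider the set
\[
B_j=P_{\ge j}\cap P_{<j+\rho},
\]
together with the relation on $B_j$ of being joined by a directed path in
$P_{<j+\rho}$. After translation down by $j$, there are at most $2^{g+g^2}$
possibilities for these data. If $h\ge2^{g+g^2}+\rho$, the data coincide for
two values $j<j'$.

Let $P'$ be the union of $P_{<j+\rho}$ and the set $P_{\ge j'}$ translated
down by $j'-j$. These two sets have the same points of heights
$j,\dots,j+\rho-1$. Hence two points of $P'$ whose heights differ by at most
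$\rho$ lie together in one of them. So no ratio of points of $P'$ belongs to
$\cD$.

Our wheel has a point of height $h\ge j'+\rho$. It therefore consists of
arrows inside $P_{\ge j'}$, of which there is at least one, and of paths in
$P_{<j'+\rho}$ with both ends in $B_{j'}$. Translate the former down by
$j'-j$. Replace each of the latter by a path in $P_{<j+\rho}$ between the
corresponding points of $B_j$. We get a closed directed path in $P'$. It
contains a reduced wheel with heights between $0$ and $h-(j'-j)$. This
contradicts the choice of $h$.
\end{proof}

\subsection{Roots of unity}
As in \cite{FJMMT}, let $t$ and $q$ be primitive roots of unity of coprime
orders. We describe a wheel set by the two orders and by the list of the
exponents $(i,j)$ of its elements $t^iq^j$, all written in binary. Recall
that NEXP is the class of problems solvable by a nondeterministic machine in
time $2^{\mathrm{poly}}$, and that coNEXP consists of their complements.

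\begin{theorem}\label{roots thm}
For wheel sets of roots of unity, the problem of deciding whether the
character is elementary is coNEXP-complete. In particular, it is not
solvable in polynomial time.
\end{theorem}
\begin{proof}
By Proposition \ref{criterion}, we must show that the existence of a reduced
wheel is NEXP-complete. After rescaling, a wheel lies in the group generated
by $q$ and $t$. The order of this group is at most exponential in the size
of the input. So a reduced wheel can be guessed and checked in exponential
time.

Fix a language $\mc N$ in NEXP. From a word $y$ we can construct in
polynomial time a machine $\mathsf M_y$ and a number
$C=2^{\mathrm{poly}(|y|)}$ with the following properties. If $y\in\mc N$, the
machine accepts the input $1$ in fewer than $C$ steps. If $y\notin\mc N$, it
does not accept this input. The machine simply writes $y$ on its tape and
runs a fixed machine for $\mc N$.

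Let $\mc T$ be the tile system of $\mathsf M_y$. Add to $\mc W(\mc T,0)$ the
prohibitions
\begin{equation}\label{far}
(a,b,(C,0)),\qquad(a,b,(0,C))\qquad\text{for all states }a,b .
\end{equation}
Let $\cS(q,t)$ be the wheel set of the resulting walker. Take $t$ and $q$ of
orders $6M(C+1)+1$ and $6M(C+1)+2$, so that $(q,t)$ is $C$-generic. The graph
$\Gamma$ has polynomial size, so $M$ has polynomially many digits, and the
whole construction takes polynomial time.

Let $y\in\mc N$. By Lemmas \ref{tm lem} and \ref{walk lem}(1), the walker
$\mc W(\mc T,0)$ has a simple loop in $[0,C-1]^2$. This loop respects
\eqref{far}. By Proposition \ref{complete}, there is a reduced wheel.

Conversely, suppose there is a reduced wheel. By Proposition \ref{sound},
there is a walk. Because of \eqref{far}, it does not visit all the points of
a horizontal or vertical ray. By Lemma \ref{walk lem}(3) and (2), there is a
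rectangle with input $0$. Hence $\mathsf M_y$ accepts $1$, and $y\in\mc N$.

The last statement follows from the time hierarchy theorem \cite{HS}, which
implies that NEXP contains problems not solvable in polynomial time.
\end{proof}

\section{The case of rank two}

\subsection{The main results}

\begin{theorem}\label{main thm}
Let $\mc R\subset\Z_{\ge0}$ be recursively enumerable. There is a finite set
$\cS(q,t,u)$ of Laurent monomials in three variables with the following
property. Let $q,t\in\C^\times$ be multiplicatively independent, let
$w\in\Z_{\ge0}$, and put
\[
\cS_w=\cS(q,t,t^w),\qquad d=|\cS_w\cap\cS_w^{-1}| .
\]
Then $\cS_w$ is a wheel set, and the following holds.
\begin{enumerate}
\item If $w\notin\mc R$, then $\chi(F_{\cS_w})=\chi_d$ and
$\kappa(\cS_w)=d$. The space $F_{\cS_w}$ has the admissibility rule
$\la_i-\la_{i+1}\ge d$.
\item If $w\in\mc R$, then $\chi(F_{\cS_w})\ne\chi_d$ and $\kappa(\cS_w)>d$.
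There are primitive wheels of arbitrarily large length, and $F_{\cS_w}$ has
no admissibility rule of any range.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose a machine which accepts $1^{w+1}$ exactly when $w\in\mc R$, and let
$\mc T$ be its tile system. The walkers $\mc W(\mc T,w)$ for different $w$
differ only in the vectors $(-w,0)$ in (M4) and $(w+1,0)$ in (P3). So the
graph $\Gamma$, the number $M$ and the numbers $c_\al$ can be taken
independent of $w$. The wheel sets of these walkers are therefore obtained
from one finite set of monomials $\cS(q,t,u)$ by the substitution $u=t^w$.
By Proposition \ref{complete}, $1\notin\cS_w$.

Suppose $\cS_w$ has a reduced wheel. By Proposition \ref{sound}, the walker
has a loop. A loop visits only finitely many points, so by Lemma
\ref{walk lem}(3) it meets corners. Cut one period of the loop at the
corners. By Lemma \ref{walk lem}(2), the pieces give rectangles
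$\tau_1,\dots,\tau_N$ such that
\[
w(\tau_i)\le w,\qquad\sum_{i=1}^N\bigl(w(\tau_i)-w\bigr)=0 .
\]
Hence $w(\tau_i)=w$ for all $i$, and $w\in\mc R$ by Lemma \ref{tm lem}. Thus
there are no reduced wheels for $w\notin\mc R$, and (1) follows from
Proposition \ref{criterion}.

Let $w\in\mc R$. By Lemma \ref{tm lem}, there are arbitrarily wide rectangles
with input $w$. By Lemma \ref{walk lem}(1), there are simple loops of
arbitrarily large period. The pair $(q,t)$ is $C$-generic for every $C$. So
Proposition \ref{complete} gives reduced primitive wheels of arbitrarily
large length. Now (2) follows from Proposition \ref{criterion} and Lemma
\ref{rule lem}.
\end{proof}

Take $t=2$, $q=3$, and a set $\mc R$ which is recursively enumerable but not
recursive. Since $\chi_d$ is the character of the wheel set $\cD$, we obtain
the following.

\begin{cor}\label{undec cor}
There is a constant $C_0$ such that, for wheel sets consisting of at most
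$C_0$ numbers $2^a3^b$ with $a,b\in\Z$, none of the following questions can
be decided by an algorithm.
\begin{enumerate}
\item Is the character $\chi(F_\cS)$ elementary?
\item Do two given wheel sets have the same character?
\item Is $\kappa(\cS)$ equal to a given integer?
\item Is $F_\cS$ defined by the wheels of some bounded length?
\item Does $F_\cS$ have an admissibility rule? \qed
\end{enumerate}
\end{cor}

For the wheel sets of \cite{FJMM2} and \cite{FJMMT}, the known formulas lead
to linear recurrences for the coefficients of the character. We show that no
general procedure can produce such recurrences. Write
$\chi(F_\cS)=\sum_nh_n(v)z^n$.

\begin{cor}\label{rec cor}
There is no algorithm which, for every wheel set as in Corollary
\ref{undec cor}, produces polynomials $A_0,\dots,A_J\in\Q[v,y]$ with
$A_0\ne0$ such that
\begin{equation}\label{rec}
\sum_{j=0}^JA_j(v,v^n)\,h_{n-j}(v)=0\qquad\text{for all }n\ge J .
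\end{equation}
\end{cor}
\begin{proof}
Let $b_n(v)$ be the coefficient of $z^n$ in \eqref{elem}. We have
$b_{n-1}/b_n=(1-v^n)v^{-d(n-1)}$. Substituting $b$ for $h$ in the left side
of \eqref{rec}, we get $b_n(v)\,R(v,v^n)$, where $R(v,y)$ is a Laurent
polynomial which can be computed. If $R\ne0$, then $R(v,v^n)\ne0$ for large
$n$, and the character is not elementary.

If $R=0$, both sequences satisfy \eqref{rec}. For $n>\deg_vA_0$ we have
$A_0(v,v^n)\ne0$. So the sequences coincide if and only if they coincide for
$n\le J+\deg_vA_0$. By Proposition \ref{criterion}, this can be checked by
listing the wheels of length at most $J+\deg_vA_0$ up to rescaling. Thus the
algorithm would decide question (1) of Corollary \ref{undec cor}.
\end{proof}

\subsection{Remarks}
For a wheel set of rational numbers, each coefficient $g_{nm}$ can be found
by linear algebra. Theorem \ref{main thm} shows that such computations cannot
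in general confirm a formula for the character. For nonrecursive $\mc R$ and
$w\in\mc R$, the first $n$ at which $\chi(F_{\cS_w})$ departs from
\eqref{elem} is not bounded by any computable function of $w$.

Our results do not exclude explicit answers for further special families of
wheel sets, and they leave two questions open. First, the proofs use long
wheels. We do not know whether equality of characters is decidable when only
wheels of a fixed length are imposed. Second, by Proposition
\ref{limit prop}, the number $\kappa(\cS)$ for $\cS\subset\Q$ can be
approximated from below by an algorithm. We do not know whether it can always
be approximated from above.

\end{document}
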